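# Transgression to diffeomorphism groups in every dimension and every weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debray, Liu and Weis obtained the Virasoro extensions of $\mathrm{Diff}^+(S^1)$ by transgressing differential characteristic classes. We prove that for every closed connected oriented manifold $M$ and every weight $q\ge1$, transgression is an isomorphism onto the first nonzero real Deligne cohomology group of weight $q$ of the classifying stack of $\mathrm{Diff}^+(M)$. For the circle we compute the integral Deligne cohomology in all degrees and all weights.

## 1. Introduction

Throughout, $M$ is a closed connected oriented manifold of dimension $n\ge1$, and $G$ is an open subgroup of $\mathrm{Diff}^+(M)$, with identity component $G_0$ and Lie algebra $\mathfrak g=\mathrm{Vect}(M)$. We write $B_\bullet G$ for the classifying stack and $BG$ for the classifying space. Put $\Gamma=\mathrm{Diff}^+(S^1)$. For $\Lambda=\mathbb Z$ or $\mathbb R$, the Deligne complex of weight $q$ is
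$$\Lambda(q)=(\Lambda\to\Omega^0\to\dots\to\Omega^{q-1}).$$

Let $I_n^m$ be the space of invariant polynomials of degree $m$ on $\mathfrak{gl}_n(\mathbb R)$. Its dimension is the number of partitions of $m$ into parts of size at most $n$. By Bott's theorem ([B73]; see [DLW, §3]),
$$H^{2m}(B_\bullet \mathrm{GL}_n^+;\mathbb R(m))=I_n^m .$$
The group $H^{2m}(B_\bullet \mathrm{GL}_n^+;\mathbb Z(m))$ consists of the pairs $(c,P)$ in which $c\in H^{2m}(B\mathrm{SO}_n;\mathbb Z)$ lifts the Chern–Weil class of $P\in I^m_n$.

Evaluating on the vertical tangent bundle of the universal $M$-bundle and integrating over the fibre defines the transgression
$$\tau\colon H^{2n+2q}(B_\bullet \mathrm{GL}_n^+;\Lambda(n+q))\longrightarrow H^{n+2q}(B_\bullet G;\Lambda(q)).$$
For $P\in I_n^{n+q}$, the class underlying $\tau(P)$ is the generalized Miller–Morita–Mumford class $\kappa_P\in H^{n+2q}(BG;\mathbb R)$.

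### Previous results

Debray, Liu and Weis [DLW] treated $n=q=1$, answering a question of Freed and Hopkins. They proved that $\tau$ maps $H^4(B_\bullet\mathrm{GL}_1^+;\mathbb Z(2))$ isomorphically onto the line of Virasoro extensions, and that the distinguished lift of $p_1$ has central charge $-12$. By Segal [S], the whole target is $H^3(B_\bullet\Gamma;\mathbb Z(1))\cong\mathbb R\oplus\mathbb R/\mathbb Z$.

Weight one amounts to comparing $H^*(BG)$ with the smooth cohomology $H^*(B_\bullet G;\Omega^0)$. Bott [B77] constructed smooth cocycles in all dimensions, and Haefliger [H79] computed the smooth cohomology of $\Gamma$. Building on the computation of $H^*(\mathfrak g)$ by Haefliger and Bott–Segal [H76, BS], Nariman [N] recently identified the smooth cohomology of $G$ with the cohomology of a homotopy quotient of a section space. I therefore regard the statements below about $\mathbb R(1)$ and $\mathbb Z(1)$ as essentially known.

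Higher weights involve coefficients in symmetric powers of the coadjoint representation. For *formal* vector fields, Gelfand, Feigin and Fuks [GFF] computed this cohomology for the first power, and Khoroshkin [Kh] computed it for all powers. I know of no earlier determination of $H^*(B_\bullet G;\Lambda(q))$ or of $\tau$ for $q\geq2$, even for the circle.

### New results

**Theorem A.** *Let $n,q\ge1$.*

1. *$H^k(B_\bullet G;\mathbb R(q))=0$ for $k<n+2q$, and transgression is an isomorphism*
$$\tau\colon H^{2n+2q}(B_\bullet \mathrm{GL}_n^+;\mathbb R(n+q))=I_n^{n+q}\xrightarrow{\ \cong\ }H^{n+2q}(B_\bullet G;\mathbb R(q)).$$
2. *$H^k(B_\bullet G;\Omega^q)=0$ for $k<n+q$, and $H^{n+q}(B_\bullet G;\Omega^q)\cong I_n^{n+q}$.*
3. *$H^k(B_\bullet G;\mathbb Z(q))\cong H^{k-1}(BG;\mathbb R/\mathbb Z)$ for $k<n+2q$. For $k=n+2q$ there is an exact sequence*
$$0\to H^{k-1}(BG;\mathbb R/\mathbb Z)\to H^{k}(B_\bullet G;\mathbb Z(q))\to\{P\in I_n^{n+q}:\kappa_P\text{ is integral}\}\to0$$
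*in which $\tau(c,P)\mapsto P$. In particular, the kernel of the integral transgression is torsion. If $n=1$ or $n+q$ is odd, then $P\mapsto\tau(0,P)$ gives a splitting*
$$H^{n+2q}(B_\bullet G;\mathbb Z(q))\cong I_n^{n+q}\oplus H^{n+2q-1}(BG;\mathbb R/\mathbb Z).$$

So the first nonzero real Deligne group depends only on $n$ and $q$. Also, a class in $H^{n+2q}(BG;\mathbb R)$ lifts to weight $q$ exactly when it is the fibre integral of a polynomial in the vertical Pontryagin classes.

**Theorem B.** *For all $q\ge1$ and $k\ge0$,*
$$H^k(B_\bullet\Gamma;\mathbb Z(q))\cong\mathbb R^{N(k-2q,\,q)}\oplus\begin{cases}\mathbb R/\mathbb Z&k\text{ odd},\\0&k\text{ even}.\end{cases}$$
*Here $N(j,q)=0$ for $j\le0$. For $j\ge1$, with $L=j+q$ and $\varphi$ Euler's function,*
$$N(j,q)=(-1)^{j+1}+\frac1L\sum_{d\mid L}\varphi(d)(-1)^{j+\lfloor j/d\rfloor}\binom{L/d-1}{\lfloor j/d\rfloor}.$$
*For $j,q\geq1$ we also have*
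$$\dim H^{j+q}(B_\bullet\Gamma;\Omega^q)=\frac1L\sum_{d\mid\gcd(j,q)}\varphi(d)(-1)^{j+j/d}\binom{L/d}{j/d}.\tag{1}$$
*In degree $2q+1$ the group is $\mathbb R\oplus\mathbb R/\mathbb Z$, and $\tau$ is an isomorphism onto the summand formed by the real multiples of the cocycle*
$$v_q=\int_{S^1}\ell_1\,d\ell_2\cdots d\ell_{q+1}\in\Omega^{q-1}(\Gamma^{q+1}),\qquad \ell_i=\log\gamma_i'(\gamma_{i+1}\cdots\gamma_{q+1}t).$$

The cocycle $v_1$ is the Bott–Thurston cocycle, so the case $q=1$ of the last assertion is the isomorphism of [DLW]. The first values of $N(j,q)$ are:

| | $j=1$ | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $q=1,2$ | 1 | 0 | 1 | 0 | 1 | 0 |
| $q=3$ | 1 | 1 | 3 | 2 | 3 | 3 |
| $q=4$ | 1 | 1 | 3 | 4 | 7 | 7 |

The proof passes from $G$ to $\mathfrak g$ by a van Est argument for Weil algebras (§3; compare [AC] in finite dimensions). It then passes to formal vector fields by the Gelfand–Fuks diagonal filtration [F, Ch. 2], whose layers we resolve by de Rham complexes, as is standard for local cochains [W] (§4). For the circle, iterated integrals in the sense of Chen [C] give a basis of cocycles (§6).

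## 2. Preliminaries

### 2.1 A cocycle for the transgression

All our infinite-dimensional manifolds are metrizable and modelled on nuclear Fréchet spaces. They have smooth partitions of unity and satisfy the Poincaré lemma [KM].

Put $E_k=G^{k+1}$, with the diagonal left action, so that $B_kG=G\backslash E_k$. As in [DLW], cohomology is computed on this simplicial manifold. Since $\mathbb R(q)\simeq\Omega^{\ge q}$, the total complex of $\Omega^{\ge q}(B_\bullet G)$ computes $H^*(B_\bullet G;\mathbb R(q))$. About integral fibre integration we use only its standard compatibility with integration of forms ([ADH]; [DLW, §2]).

We recall the Bott–Shulman construction [B73, BSS]. Given $P\in I_n^m$ and connection forms $A_0,\dots,A_k$, apply $P$ to the curvature of $\sum t_iA_i$ and integrate over the simplex $\Delta^k$. With a suitable sign this gives basic elements $P_k(A_0,\dots,A_k)$ such that $P_0(A)=P(dA+A^2)$ and
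$$(-1)^k\,dP_k(A_0,\dots,A_k)+\sum_i(-1)^iP_{k-1}(A_0,\dots,\widehat{A_i},\dots,A_k)=0.\tag{2}$$
Each monomial of $P_k$ is a product of at least $m$ entries of the $A_i$ and $dA_i$. The construction is algebraic, so it applies in any commutative differential graded algebra with $\mathrm{GL}_n^+$-connections.

Fix a connection form $A$ on the oriented frame bundle $\mathrm{Fr}\to M$ that is the standard flat connection in a chart around a point $x_0$. Let $A_i$ be its pullback along the $G$-invariant map
$$E_k\times\mathrm{Fr}\to\mathrm{Fr},\qquad(g_0,\dots,g_k,p)\mapsto g_i^{-1}p.$$
Bott's class of $P$ is the class of the Bott–Shulman cocycle, which is natural and independent of the connection. Hence, for $m=n+q$,
$$\tau(P)=\Big[\Big(\int_MP_k(A_0,\dots,A_k)\Big)_{k\ge0}\Big].\tag{3}$$

### 2.2 Weil algebras

Let $W^{j,q}(\mathfrak g)$ be the space of continuous multilinear forms on $\mathfrak g$ with $j$ alternating and $q$ symmetric arguments. It has *total degree* $j+2q$ and *weight* $q$. Write $\theta$ and $u$ for the tautological alternating and symmetric arguments. The differential is $d_W=d_0+d_1$, where
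$$d_0\theta=-\tfrac12[\theta,\theta],\quad d_0u=-[\theta,u],\quad d_1\theta=u,\quad d_1u=0.$$
Its $d_0$-cohomology is $H^{j,q}(\mathfrak g):=H^j(\mathfrak g;S^q\mathfrak g^*)$.

Let $Y$ be a manifold with a left $G_0$-action. With the usual bracket on $\mathrm{Vect}(M)$, the infinitesimal action is a Lie algebra homomorphism. Let $\mathcal B(Y)$ be the algebra of $W(\mathfrak g)$-valued forms on $Y$, jointly smooth in all arguments. Its weight is the number of symmetric arguments plus the form degree. Its differential is Kalkman's [Ka]:
$$D=e^{\iota_\theta}(d_W+d)e^{-\iota_\theta}=D_0+D_1,\qquad D_0=d_0+L_\theta-\iota_u,\quad D_1=d_1+d.\tag{4}$$
This identity needs only the Cartan relations. They show that the successive commutators of $\iota_\theta$ with $d_W+d$ are $L_\theta-\iota_u+\frac12\iota_{[\theta,\theta]}$, then $-\iota_{[\theta,\theta]}$, then $0$.

The operator $D_0$ preserves weight, and $D_1$ raises it by one. We write $\mathrm{Fil}^q$ for the part of weight at least $q$. On $G_0$-basic forms, $D=d$.

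The part of (4) that preserves the number of symmetric arguments is $e^{\iota_\theta}(d_0+d)e^{-\iota_\theta}=d_0+L_\theta+d$. If $\alpha\in\mathcal B(M)$ and $\alpha^{\rm top}$ denotes its component of form degree $n$, it follows that
$$D_0\alpha=0\quad\Longrightarrow\quad(d_0+d)\hat\alpha=0,\qquad\text{where }\hat\alpha:=e^{-\iota_\theta}\alpha^{\rm top}.\tag{5}$$

### 2.3 Formal vector fields

Let $\mathfrak w_n$ be the Lie algebra of formal vector fields on $\mathbb R^n$. We quote two results.

* **Gelfand–Fuks** [F, Ch. 2]. $H^{j,0}(\mathfrak w_n)=0$ for $0<j\le2n$. For $n=1$, the cohomology in positive degrees is the line spanned by $\theta\theta'\theta''$.
* **Khoroshkin** [Kh, first theorem of the introduction]. Let $q\ge1$. The relative cohomology $H^{j,q}(\mathfrak w_n,\mathfrak{gl}_n)$ is isomorphic to $I_n^{n+q}$ for $j=2n$ and is zero otherwise. Moreover $H^{j,q}(\mathfrak w_n)\cong I_n^{n+q}\otimes H^{j-2n}(\mathfrak{gl}_n)$.

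For $q\geq1$, the Hochschild–Serre spectral sequence shows that the map from relative to absolute cohomology is an isomorphism in degree $2n$.

Write $\xi'$ for the Jacobian matrix of $\xi$. Then $-\theta'(0)$ is a $\mathfrak{gl}_n$-connection in $W(\mathfrak w_n)$, with curvature
$$F_{\rm form}=\Big(-u'+\sum_k\theta^k\partial_k\theta'\Big)(0).$$
Let $P\in I_n^{n+q}$. A nonzero monomial contains at most $n$ of the odd elements $\theta^k(0)$, so $P(F_{\rm form})\in\mathrm{Fil}^q$. Let $\lambda(P)\in W^{2n,q}(\mathfrak w_n)$ be its component of weight $q$. This is a relative $d_0$-cocycle.

**Lemma 1.** *For $q\ge1$, the map $P\mapsto[\lambda(P)]$ is an isomorphism $I_n^{n+q}\to H^{2n,q}(\mathfrak w_n)$.*

*Proof.* By Khoroshkin's theorem it suffices to prove injectivity into relative cohomology. Suppose $\lambda(P)$ is a relative coboundary. Then $P(F_{\rm form})$ is $d_W$-cohomologous, in the relative Weil algebra, to an element of $\mathrm{Fil}^{q+1}$.

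The lowest component of that element has some weight $p>q$ and has $2(n+q-p)<2n$ alternating arguments. So it is again a relative $d_0$-coboundary. After finitely many repetitions we find that $P(F_{\rm form})$ is exact in the relative Weil algebra.

Now restrict to $\mathfrak{gl}_n\subset\mathfrak w_n$. The relative Weil algebra maps to $\bigoplus_m I_n^m$, which has zero differential, and $P(F_{\rm form})$ maps to $P$. Hence $P=0$. ∎

## 3. From the group to the Lie algebra

Let $K$ be the trivial group or, when $M=S^1$, possibly the rotation group $\mathrm{SO}_2$. A subscript $K$ denotes the subcomplex of $K$-invariant elements that vanish when an alternating $\mathfrak g$-argument lies in $\mathrm{Lie}(K)$. Put $Z_\bullet=G_0\backslash E_\bullet$. Pullback gives weight-preserving maps of total complexes
$$\Omega(Z_\bullet)\longrightarrow\mathcal B(E_\bullet)_K\longleftarrow W(\mathfrak g)_K.\tag{6}$$

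**Proposition 2.** *The right arrow is a quasi-isomorphism on each graded piece of the weight filtration. For each $q\ge0$ there is a first-quadrant spectral sequence*
$$E_2^{a,b}=\mathrm{Hom}\big(H_b(K\backslash G_0;\mathbb R),H^a(Z_\bullet;\Omega^q)\big)\ \Longrightarrow\ H^{a+b-q,\,q}(\mathfrak g,K),$$
*whose edge map on the row $b=0$ is induced by (6).*

*Proof.* For $\kappa\in K$, pullback of forms along $(g_0,\dots,g_k)\mapsto(\kappa,g_0,\dots,g_k)$ contracts the augmented complex
$$W(\mathfrak g)\to\mathcal B(E_0)\to\mathcal B(E_1)\to\cdots$$
with its simplicial coboundary. The average of these contractions over $K$ is $K$-equivariant and preserves the relative subcomplexes. This proves the first assertion.

For the second, take $D_0$-cohomology first. Trivialize $E_k\cong G_0\times Z_k$, and frame the first factor by the generating vector fields. Then $\iota_u$ is the Koszul differential that turns a vertical form argument into a symmetric argument. The reverse operation is equivariant, and its graded commutator with $\iota_u$ is multiplication by the total number of arguments of these two kinds.

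So the weight $q$ piece of $\mathcal B(E_k)_K$ is quasi-isomorphic to its subcomplex with no such arguments. That subcomplex is the Chevalley–Eilenberg complex of $(\mathfrak g,K)$ with values in the horizontal $q$-forms on $E_k$. Equivalently, it is the de Rham complex of $K\backslash G_0$ with values in $\Omega^q(Z_k)$.

By the Poincaré lemma with parameters and partitions of unity, its cohomology in degree $b$ is
$$\mathrm{Hom}\big(H_b(K\backslash G_0;\mathbb R),\Omega^q(Z_k)\big),$$
through integration over cycles in the fibres. A change of trivialization acts on each fibre by a right translation. This is the identity on homology because $G_0$ is connected. So the identification commutes with the face maps, and taking simplicial cohomology gives the stated $E_2$. The row $b=0$ comes from the basic forms, which identifies the edge map. ∎

For $K=1$, diagram (6) defines a map $\mathrm{VE}\colon H^{j+q}(B_\bullet G;\Omega^q)\to H^{j,q}(\mathfrak g)$.

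The action of $G$ on $\mathrm{Fr}$ commutes with that of $\mathrm{GL}_n^+$. Thus $A$ is also a connection in $(\mathcal B(\mathrm{Fr}),D)$. Its curvature there is
$$F=DA+A^2=(dA+A^2)+L_\theta A-\iota_uA.$$
For $P\in I_n^{n+q}$, let $\omega_P\in\mathcal B(M)$ be the component of $P(F)$ of weight $n+q$. There are no components of lower weight, so $D_0\omega_P=0$.

**Proposition 3.** *The image of $\tau(P)$ in $H^{n+q}(B_\bullet G;\Omega^q)$ is sent by $\mathrm{VE}$ to $[\int_M\omega_P]\in H^{n,q}(\mathfrak g)$.*

*Proof.* The forms $A,A_0,\dots,A_k$ are connections in $\mathcal B(E_k\times\mathrm{Fr})$. We have $DA_i=dA_i$ because $A_i$ is $G$-basic. Put
$$h_k=\int_MP_{k+1}(A,A_0,\dots,A_k)\in\mathcal B(E_k).$$
All these connections and their differentials lie in $\mathrm{Fil}^1$. Integration over $M$ commutes with $D$ and lowers weight by $n$. So $h_k\in\mathrm{Fil}^q$.

By (2), the total differential of $(h_k)_{k\geq0}$ is the cocycle (3) minus $\int_MP(F)$. Taking components of weight $q$ proves the claim. ∎

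## 4. From the manifold to the formal disc

We use two classical facts about distributions.

* **(D1)** Suppose two closed sets are, in common local coordinates, finite unions of linear subspaces. Then every distribution supported on their union is a sum of distributions supported on each. This is a case of Łojasiewicz's theorem on regularly situated sets [Ma, Chs. I and VII].
* **(D2)** A distribution supported on a compact submanifold is uniquely a finite sum of normal derivatives of distributions on that submanifold, once a tubular neighbourhood is chosen. Its support is the union of their supports. This is Schwartz's structure theorem.

By the kernel theorem, a cochain with $N$ arguments is a distribution on $M^N$. Let $X_r\subset M^N$ be the set of tuples with at most $r$ distinct entries. Let $\Delta_r\subset W(\mathfrak g)$ consist of the cochains supported on $X_r$, with $\Delta_0=\mathbb R$. The bracket is local, so $d_0$ preserves $\Delta_r$. The filtration is finite in each bidegree.

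Let $\mathfrak w_x$ be the Lie algebra of infinite jets of vector fields at $x\in M$. Let $\mathcal A\to M$ be the bundle of complexes whose fibre is the augmentation ideal of $(W(\mathfrak w_x),d_0)$. Sections are always of finite jet order.

Let $\mathcal N_r$ be the space of sections of $\mathcal A^{\boxtimes r}$ over $M^r$. Its elements are cochains on $\mathfrak g$ with values in $C^\infty(M^r)$. Differentiating the values makes $\mathcal N_r$ a complex of left modules over the ring $\mathcal D$ of differential operators on $M^r$.

Let $\Sigma\subset M^r$ be the set where two coordinates agree. Let $\mathcal K_r$ be the de Rham complex of currents on $M^r$ modulo those supported on $\Sigma$. Put
$$\mathcal S_r=\big(\mathcal K_r\otimes_{C^\infty(M^r)}\mathcal N_r,\ d+d_0\big).$$
In this section we grade $W(\mathfrak g)$ by the number $j$ of alternating arguments, and $\mathcal S_r$ by $j$ plus the form degree. All complexes split according to the number $q$ of symmetric arguments.

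**Proposition 4.** *For $r\geq1$, integration over $M^r$ induces a quasi-isomorphism*
$$(\mathcal S_r\otimes\mathrm{sgn}^n)_{S_r}\longrightarrow\Delta_r/\Delta_{r-1}$$
*that lowers degree by $nr$.*

The character $\mathrm{sgn}^n$ records the effect of a permutation on the orientation of $M^r$.

*Proof.* Fix the number $N\geq r$ of arguments; for $N<r$ both sides vanish. At first ignore the symmetry conditions.

A surjection $f\colon\{1,\dots,N\}\to\{1,\dots,r\}$ defines a diagonal $M_f\cong M^r$ in $M^N$. Let $\mathcal N_f$ be the $\mathcal D$-module of maps
$$C^\infty(M^N;TM^{\boxtimes N})\to C^\infty(M_f)$$
given by a differential operator followed by restriction. If $\nu$ is the normal bundle of $M_f$, expansion in normal derivatives gives
$$\mathcal N_f\cong\mathcal D\otimes_{C^\infty(M_f)}C^\infty\big(M_f;\mathrm{Sym}(\nu)\otimes (T^*M)^{\boxtimes N}\big).$$
So $\mathcal N_f$ is projective. By (D2), the distributions supported on $M_f$, modulo those supported on $\Sigma\subset M_f$, form the space $\mathcal K_r^{nr}\otimes_{\mathcal D}\mathcal N_f$.

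We have $X_r=\bigcup_fM_f$ and $M_f\cap X_{r-1}=\Sigma$. Two surjections give the same diagonal exactly when they differ by an element of $S_r$. Distinct diagonals meet only inside $X_{r-1}$. By (D1), the distributions supported on $X_r$, modulo those supported on $X_{r-1}$, therefore form the space
$$\Big(\mathcal K_r^{nr}\otimes_{\mathcal D}\bigoplus_f\mathcal N_f\otimes\mathrm{sgn}^n\Big)_{S_r}.$$

The fibre of $\bigoplus_f\mathcal N_f$ is the part of $(\mathfrak w_{x_1}^*\oplus\dots\oplus\mathfrak w_{x_r}^*)^{\otimes N}$ in which every summand occurs. Imposing the alternating and symmetric conditions cuts out the corresponding bidegree of $\mathcal N_r$ as a direct summand. Hence $\mathcal N_r$ is projective in each bidegree, and
$$\Delta_r/\Delta_{r-1}=(\mathcal K_r^{nr}\otimes_{\mathcal D}\mathcal N_r\otimes\mathrm{sgn}^n)_{S_r}.$$
This identification respects $d_0$, because taking jets is a Lie algebra homomorphism.

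Finally, for any projective $\mathcal D$-module $\mathcal N$, the de Rham complex $\mathcal K_r\otimes_{C^\infty}\mathcal N$ resolves $\mathcal K_r^{nr}\otimes_{\mathcal D}\mathcal N$. It suffices to check this for $\mathcal N=\mathcal D$. The order filtration then gives $\mathcal K^{nr}_r$ tensored with the Koszul complex $\Lambda^\bullet TM^r\otimes\mathrm{Sym}(TM^r)$, which contracts $C^\infty(M^r)$-linearly onto its constant term. Taking $S_r$-coinvariants is exact, so the proposition follows. ∎

The exponential map of a connection identifies $\mathcal A$ with the bundle associated to $\mathrm{Fr}$ and the augmentation ideal of $W(\mathfrak w_n)$. That ideal is a direct sum of finite-dimensional tensor representations of $\mathrm{GL}_n$, so it is equivariantly homotopy equivalent to its cohomology. Thus $\mathcal A$ is homotopy equivalent, by bundle maps, to its cohomology bundle $\mathcal H$.

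Filtering $\mathcal S_r$ by form degree therefore gives a spectral sequence
$$E_1=\mathcal K_r\otimes_{C^\infty(M^r)}C^\infty(M^r;\mathcal H^{\boxtimes r})\ \Longrightarrow\ H(\mathcal S_r).\tag{7}$$
Its first differential is the de Rham differential of the induced flat connection on $\mathcal H^{\boxtimes r}$. By §2.3, $\mathcal H$ has finite rank for each $q$ and lies in degrees at least $2n$.

**Proposition 5.** *Let $q\ge1$. Then $H^{j,q}(\mathfrak g)=0$ for $j<n$, and $P\mapsto[\int_M\omega_P]$ is an isomorphism $I_n^{n+q}\to H^{n,q}(\mathfrak g)$.*

*Proof.* By (7) and Proposition 4, $\Delta_r/\Delta_{r-1}$ has no cohomology below degree $2nr-nr=nr$. This proves the vanishing. Since $2n>n$, it also gives
$$H^{n,q}(\mathfrak g)=H^{n,q}(\Delta_1)=H^{2n,q}(\mathcal S_1).$$

By (7), the last group is the space of flat distributional sections of $\mathcal H^{2n,q}$. These sections are smooth. As $M$ is connected, they are determined by their value at $x_0$. We obtain an injection
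$$\rho\colon H^{n,q}(\mathfrak g)\hookrightarrow H^{2n,q}(\mathfrak w_n).$$

By (5), $\hat\omega_P$ is a cocycle of $\mathcal S_1$, and its integral is $\int_M\omega_P$. So $\rho[\int_M\omega_P]$ is the class of the $0$-form part of $\hat\omega_P$ at $x_0$. In the chosen chart and its coordinate frame,
$$F=-u'-\sum_k dx^k\,\partial_k\theta'.$$
Thus $\omega_P^{\rm top}$ is the part of $P(F)$ containing $n$ factors $dx^k$. Applying $e^{-\iota_\theta}$ and taking the $0$-form part replaces $dx^k$ by $-\theta^k$. The result at $x_0$ is exactly $\lambda(P)$.

By Lemma 1, $P\mapsto\rho[\int_M\omega_P]$ is an isomorphism. Since $\rho$ is injective, the proposition follows. ∎

## 5. Proof of Theorem A

Apply Proposition 2 with $K=1$ and $q\geq1$. If $H^a(Z_\bullet;\Omega^q)=0$ for all $a<a_0$, then all columns $a<a_0$ vanish, and the edge map in degree $a_0$ is an isomorphism. Induction and Proposition 5 give
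$$H^a(Z_\bullet;\Omega^q)=0\quad(a<n+q),\qquad H^{n+q}(Z_\bullet;\Omega^q)\cong H^{n,q}(\mathfrak g).$$

Each $Z_k\to B_kG$ is a trivial principal $\pi_0G$-bundle. So $\Omega^q(Z_k)$ is a coinduced $\pi_0G$-module with invariants $\Omega^q(B_kG)$, and there is a spectral sequence
$$H^a\big(\pi_0G;H^b(Z_\bullet;\Omega^q)\big)\Longrightarrow H^{a+b}(B_\bullet G;\Omega^q).$$
It follows that $H^k(B_\bullet G;\Omega^q)=0$ for $k<n+q$, and that $\mathrm{VE}$ is injective for $k=n+q$.

Next filter $\Omega^{\ge q}$ by form degree. The terms contributing to $H^k(B_\bullet G;\mathbb R(q))$ are $H^{k-p}(B_\bullet G;\Omega^p)$ with $p\ge q$. They vanish unless $k\ge n+2p$. Hence the group vanishes for $k<n+2q$, and for $k=n+2q$ it injects into the term $p=q$. We now have maps
$$I_n^{n+q}\xrightarrow{\ \tau\ }H^{n+2q}(B_\bullet G;\mathbb R(q))\hookrightarrow H^{n+q}(B_\bullet G;\Omega^q)\hookrightarrow H^{n,q}(\mathfrak g).$$
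By Propositions 3 and 5 the composite is an isomorphism. So all three maps are isomorphisms, which proves parts 1 and 2.

The sequence $0\to\mathbb Z(q)\to\mathbb R(q)\to\mathbb R/\mathbb Z\to0$ gives an exact sequence
$$H^{k-1}(\mathbb R(q))\to H^{k-1}(BG;\mathbb R/\mathbb Z)\to H^k(\mathbb Z(q))\to H^k(\mathbb R(q))\to H^k(BG;\mathbb R/\mathbb Z),\tag{8}$$
where we omit $B_\bullet G$ from the notation. The last map sends $\tau(P)$ to $\kappa_P$ modulo $\mathbb Z$. Together with part 1, this gives the isomorphisms and the exact sequence in part 3.

If $\tau(c,P)=0$, then $P=0$, so $c$ is torsion. If $n=1$ or $n+q$ is odd, every $P\in I_n^{n+q}$ vanishes on $\mathfrak{so}_n$. Its Chern–Weil class is then zero, so $(0,P)$ is an integral class. This gives the splitting. ∎

## 6. Proof of Theorem B

Let $M=S^1$, with angular coordinate $t$, and let $K=\mathrm{SO}_2$. The space $K\backslash\Gamma$ is diffeomorphic to the convex set of lifted diffeomorphisms fixing $0$, so it is contractible. By Proposition 2, both arrows of (6) are quasi-isomorphisms in each weight. The weight filtration is finite in each total degree. Therefore, compatibly for all $q\ge0$,
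$$H^{j+q}(B_\bullet\Gamma;\Omega^q)=H^{j,q}(\mathfrak g,K),\qquad H^k(B_\bullet\Gamma;\mathbb R(q))=H^k(\mathrm{Fil}^qW(\mathfrak g)_K).\tag{9}$$

### Step 1: cocycles

In $\mathcal B(S^1)$ put $h=\theta'$. Since $d_0h=-\theta\theta''$ and $L_\theta h=\theta\theta''$, we have $D_0h=0$. Put $c=D_1h=u'+dt\,\theta''$, so that $D_0c=D_1c=0$. Let $U$ be the span of
$$a_i=hc^{i+1}\quad(i\ge0),\qquad b_i=c^{i+1}\quad(i\ge1).$$
The space $U$ is closed under products and is killed by $D_0$. It is acyclic for $D_1$, because $D_1a_i=b_{i+1}$.

Let $C_r\subset(S^1)^r$ be the set of distinct, cyclically ordered tuples. For $w=\alpha_1\otimes\dots\otimes\alpha_r\in U^{\otimes r}$, define
$$\Phi(w)=\int_{C_r}\alpha_1(t_1)\cdots\alpha_r(t_r),\qquad\Psi(w)=\int_{C_r}\theta(t_1)\,\alpha_1(t_1)\cdots\alpha_r(t_r).$$
Both integrands are $D_0$-closed, since also $D_0\theta(t)=0$. Integration over the $\Gamma$-invariant set $C_r$ kills the images of $L_\theta$ and $\iota_u$. So $\Phi(w)$ and $\Psi(w)$ are $d_0$-cocycles in $\Delta_r$.

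Both are rotation invariant. If $\epsilon$ denotes insertion of $\partial_t$ as an alternating argument, then
$$\epsilon\Phi(w)=0,\qquad\epsilon\Psi(w)=\Phi(w).\tag{10}$$

The map $\Phi$ factors through $\mathrm{Cyc}_r=(U^{\otimes r}\otimes\mathrm{sgn})_{\mathbb Z/r}$. This is the space of signed cyclic words of length $r$ in even letters $a_i$ and odd letters $b_i$. The letter $a_i$ contributes $(2,i)$ to the bidegree $(j,q)$ of $\Phi(w)$, and $b_i$ contributes $(1,i)$.

### Step 2: a basis of absolute cohomology

**Claim.** *As $w$ runs over words representing a basis of $\bigoplus_{r\geq1}\mathrm{Cyc}_r$, the classes of $1$, $\Phi(w)$ and $\Psi(w)$ form a basis of $H^{*,*}(\mathfrak g)$.*

The cocycles given by (5) are
$$\hat b_i=(i+1)(dt-\theta)\,\theta''(u')^i,\qquad\hat a_i=(i+1)\,\theta'(dt-\theta)\,\theta''(u')^i.$$
At each point their $0$-form parts are a basis of the fibre of $\mathcal H$. By the dimensions in §2.3, it is enough to check that each is nonzero in cohomology. For $b_i$ this is Lemma 1, and for $a_0$ it is the Gelfand–Fuks theorem.

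For $a_i$ with $i\ge1$, suppose that $\theta'\theta\theta''(u')^i=d_0\beta$. We may take $\beta$ invariant under the Euler field $t\partial_t$. Inserting that field shows that $\theta\theta''(u')^i$ is a relative coboundary, contradicting Lemma 1.

Give $U$ the zero differential. The $S_r$-equivariant chain map
$$\mathcal K_r\otimes U^{\otimes r}\to\mathcal S_r,\qquad T\otimes w\mapsto T\,\hat\alpha_1(t_1)\cdots\hat\alpha_r(t_r)$$
is then an isomorphism on the page (7), hence a quasi-isomorphism.

We next show that restriction identifies $H(\mathcal K_r)$ with $H^*((S^1)^r\setminus\Sigma)$. It suffices to show that, for any union $S$ of diagonals, the currents supported on $S$ compute $H^*((S^1)^r,(S^1)^r\setminus S)$ through the natural map. Both sides have Mayer–Vietoris sequences, by (D1). An intersection of diagonals is a diagonal, so we may assume that $S$ is a single diagonal.

Choose linear normal coordinates $y_1,\dots,y_e$ along $S$. By (D2), the field $\sum y_i\partial_{y_i}$ acts semisimply on the currents supported on $S$. This action is null-homotopic by Cartan's formula. Its kernel consists of the currents on $S$ multiplied by $\delta(y)\,dy_1\cdots dy_e$. The assertion now follows from the Thom isomorphism.

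The group $S_r$ permutes the components of $(S^1)^r\setminus\Sigma$ transitively, and the stabilizer of $C_r$ is $\mathbb Z/r$. The component $C_r$ is a circle times an open simplex. Its cohomology has the $\mathbb Z/r$-invariant basis $1,[dt_1]$. In $\mathcal K_r$ these classes are represented by $\chi$ and $\chi\,dt_1$, where $\chi$ is the indicator function of $C_r$.

By Proposition 4, $H(\Delta_r/\Delta_{r-1})$ therefore has the basis
$$\int_{C_r}\hat\alpha_1\cdots\hat\alpha_r=\Phi(w),\qquad\int_{C_r}dt_1\,\hat\alpha_1\cdots\hat\alpha_r=\Psi(w),$$
with $w$ running over a basis of $\mathrm{Cyc}_r$. The second equality uses $dt\,(dt-\theta)=\theta\,dt$.

By Step 1, these elements are cocycles in $\Delta_r$ itself. So all connecting maps of the diagonal filtration vanish, and the claim follows.

### Step 3: relative cohomology

Let $\mathcal I$ and $\mathcal J$ be the spans of the chosen elements $\Phi(w)$ and $\Psi(w)$. By the claim, $\mathcal I\cong\bigoplus_r\mathrm{Cyc}_r$.

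Fix a weight $q\ge1$ and use the differential $d_0$. By Cartan's formula, averaging over $K$ is homotopic to the identity. So the invariants $W(\mathfrak g)^K$ compute $H^{*,q}(\mathfrak g)$. There is an exact sequence
$$0\to W(\mathfrak g)_K\to W(\mathfrak g)^K\xrightarrow{\ \epsilon\ }W(\mathfrak g)_K[-1]\to0,$$
where surjectivity follows by multiplying with $\frac1{2\pi}\int\theta\,dt$.

By (10), it contains the exact sequence $0\to\mathcal I\to\mathcal I\oplus\mathcal J\to\mathcal I[-1]\to0$. The middle inclusion is a quasi-isomorphism by Step 2. Hence the cone $Q$ of $\mathcal I\to W(\mathfrak g)_K$ satisfies $H^{j-1}(Q)\cong H^{j+1}(Q)$ for all $j$. It is bounded below, so it is acyclic. Thus
$$\mathcal I^{j,q}\cong H^{j,q}(\mathfrak g,K)\qquad(q\ge1).\tag{11}$$

### Step 4: the de Rham differential

Since $d_1=D_1-d$, Stokes' theorem gives
$$d_1\Phi(w)=\Phi(D_1w)+(\text{boundary terms}).$$
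Each boundary term is $\pm\Phi$ of a word of length $r-1$, obtained by multiplying two cyclically adjacent letters. For $r=1$ there are none.

Thus $\mathcal I$, taken in all weights $q\geq0$, is a subcomplex of $(W(\mathfrak g)_K,d_W)$. Filter it by word length. The graded pieces are $(\mathrm{Cyc}_r,D_1)$, which are acyclic because $U$ is. So $\mathcal I$ is acyclic.

By (11), $\mathrm{Fil}^q\mathcal I\to\mathrm{Fil}^qW(\mathfrak g)_K$ is a quasi-isomorphism for $q\ge1$. With (9) this gives
$$H^{j+2q}(B_\bullet\Gamma;\mathbb R(q))\cong\ker\big(d_1\colon\mathcal I^{j,q}\to\mathcal I^{j-1,q+1}\big).\tag{12}$$
The map from this group to $H^{j+2q}(B\Gamma;\mathbb R)$ factors through $H(\mathcal I)=0$. Hence (8) reduces to
$$0\to H^{k-1}(B\Gamma;\mathbb R/\mathbb Z)\to H^k(B_\bullet\Gamma;\mathbb Z(q))\to H^k(B_\bullet\Gamma;\mathbb R(q))\to0.$$
Since $B\Gamma\simeq\mathbb{CP}^\infty$, the left group is $\mathbb R/\mathbb Z$ for odd $k$ and zero for even $k$. It is divisible, so the sequence splits.

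### Step 5: dimensions

Count an element of bidegree $(j,q)$ by $(-s)^jz^q$. The letters have generating function $f(s,z)=(s^2-sz)/(1-z)$. A cyclic permutation of order $d$ has graded trace $f(s^d,z^d)^{r/d}$ on words of length $r$. Averaging over $\mathbb Z/r$ and summing over $r$ gives
$$\sum_{j,q}(-s)^jz^q\dim\mathcal I^{j,q}=-\sum_{d\ge1}\frac{\varphi(d)}d\log\big(1-f(s^d,z^d)\big).$$
We have
$$1-f(s,z)=\frac{(1-s)(1+s-z)}{1-z}.$$
For $j,q\ge1$ only the factor $1+s-z$ contributes. Expanding its logarithm, and using (9) and (11), gives (1).

Since $\mathcal I$ is acyclic and vanishes for $j\le0$, the dimension of (12) is
$$\sum_{i=1}^j(-1)^{j-i}\dim\mathcal I^{i,L-i}=\frac{(-1)^j}L\sum_{d\mid L}\varphi(d)\sum_{e=1}^{\lfloor j/d\rfloor}(-1)^e\binom{L/d}e.$$
The identities $\sum_{e=0}^b(-1)^e\binom ae=(-1)^b\binom{a-1}b$ and $\sum_{d\mid L}\varphi(d)=L$ turn this into $N(j,q)$.

### Step 6: the explicit generator

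Identify $\mathrm{GL}_1^+$ with $\mathbb R$ by the logarithm. The form $x_1\,dx_2\cdots dx_{q+1}\in\Omega^q(\mathbb R^{q+1})$ is a simplicial cocycle, since up to sign it is a cup product of the cocycles $x$ and $dx$. It defines a class in $H^{2q+2}(B_\bullet\mathbb R;\mathbb Z(q+1))=I_1^{q+1}$.

Its exterior derivative is, up to sign, the $(q+1)$-st cup power of Bott's class $dx$. So the class spans $I_1^{q+1}$.

By the chain rule, the vertical tangent bundle is classified by the groupoid homomorphism
$$\Gamma\ltimes S^1\to\mathbb R,\qquad(\gamma,t)\mapsto\log\gamma'(t).$$
On nerves this pulls $x_i$ back to $\ell_i$. Integration over $S^1$ then gives $v_q$. By part 3 of Theorem A, $\tau$ is injective and its image is complementary to $H^{2q}(B\Gamma;\mathbb R/\mathbb Z)=\mathbb R/\mathbb Z$. ∎
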